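\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}\newcommand{\C}{\mathbb{C}}\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Mat}{\operatorname{Mat}}\newcommand{\Herm}{\operatorname{Herm}}
\newcommand{\rk}{\operatorname{rk}}\newcommand{\Ini}{\operatorname{Ini}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\proofend}{\hfill$\Box$\bigskip}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{problem}[lemma]{Problem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\begin{document}
\title[Real degeneracies of Hermitian matrices]{Counting Real Degeneracies of Hermitian Matrices via a Gr\"obner Degeneration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
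We show that, for all $1\le r<n$, the variety of Hermitian $n\times n$ matrices of rank at most $r$ has a transversal zero-dimensional linear section all of whose complex points are real. The section is explicit. It comes from a Gr\"obner basis of the determinantal ideal, written in the real and imaginary parts of the entries, whose initial ideal is squarefree and has components indexed by plane partitions of trapezoidal shape. As an application we find, for every $k$, the exact maximal number of transversal $k$-fold eigenvalues in a polynomial or trigonometric family of Hermitian matrices with $k^2-1$ parameters. For instance, the maximal number of Weyl points of an $n$-band tight-binding Hamiltonian with hopping ranges $e_1,e_2,e_3$ is $4e_1e_2e_3\,n^2(n^2-1)$.
\end{abstract}
\keywords{Real enumerative geometry, Hermitian matrices, determinantal varieties, Gr\"obner degeneration, Weyl points}
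\subjclass[2020]{14N10, 14P05, 14M12, 13P10, 15B57}
\maketitle

\tableofcontents

\section{Introduction}

\subsection{Main goal}
By the rule of von Neumann and Wigner \cite{NW}, Hermitian matrices with an eigenvalue of multiplicity $k$ form a set of codimension $k^2-1$. A generic family with $k^2-1$ parameters therefore has such an eigenvalue at isolated points, known for $k=2$ as Weyl points. Topological invariants of these points have been studied extensively (see, for example, \cite{Ar,IGYTB}). Topology and the parity of degrees are also used to force the existence of a multiple eigenvalue, or of a matrix of small rank, in a linear space of matrices \cite{CP,CEHV,FRS}.

Upper bounds for the number of such points come from complexification. Pint\'er, Frank, Varjas and P\'alyi bounded in this way the number of Weyl points into which a non-generic degeneracy can split, first for twofold and then for multifold degeneracies \cite{PFVP,FPVP}. A bound of this kind counts all complex solutions. Whether it is attained by Hermitian matrices is a problem of real enumerative geometry.

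Our goal is to solve this problem for generic linear sections of determinantal varieties, for matrices of any size and any rank, and to deduce sharp bounds for eigenvalues of any multiplicity.

\subsection{Main results}
Let $n=r+k$ with $r,k\ge1$. Complex $n\times n$ matrices of rank at most $r$ form a variety of codimension $k^2$ and degree
\begin{equation}\delta(n,k)=\prod_{i=1}^k\prod_{j=1}^k\frac{n-k+i+j-1}{i+j-1}\ .\label{e-degree}\end{equation}
For example, $\delta(n,1)=n$, $\delta(n,2)=n^2(n^2-1)/12$, and $\delta(6,3)=980$. We are concerned with the following

\smallskip

{\bf Question:} {\it Is there a space spanned by $k^2+1$ Hermitian matrices, whose complexification contains, up to scale, exactly $\delta(n,k)$ matrices of rank at most $r$, all of them Hermitian?}

\smallskip

For $k=1$ the spectral theorem gives a positive answer. We prove that the answer is positive for all $n$ and $k$ (Theorem \ref{t-real} in Section \ref{sec-real}).

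We use a known principle: a real variety that degenerates over $\R$ to a reduced union of real linear spaces has a linear section with only real points (see Sturmfels \cite{St2} and Sottile \cite{So}). For real rectangular, symmetric and skew-symmetric matrices, such degenerations are provided by the classical Gr\"obner bases of minors and Pfaffians \cite{Co,HT,St1}. For Hermitian matrices, the classical degeneration does not help, because the real structure involves transposition and permutes the limit components. In rank one, only $2^{n-1}$ of the $\binom{2n-2}{n-1}$ components are real.

The main step is thus to find another degeneration (Theorem \ref{t-gb} in Section \ref{sec-degeneration}). We place the real and imaginary parts of the entries in a shifted trapezoid with rows of lengths $2n-1,2n-3,\dots,1$. We then show that the Pfaffians of the imaginary part of the Hermitian form are a Gr\"obner basis, and that the initial ideal is generated by the chains of length $r+1$ in this trapezoid. All components of the limit are real and reduced. To count them we use Proctor's theorem on plane partitions \cite{Pr}.

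In Section \ref{sec-families} we apply this to families of Hermitian matrices with $m=k^2-1$ parameters, where $2\le k<n$. The maximal number of transversal $k$-fold eigenvalues equals $e^m\delta(n,k)$ for polynomial families of degree at most $e$, and $m!\,2^me_1\cdots e_m\,\delta(n,k)$ for trigonometric families of degree at most $e_i$ in the $i$-th variable (Theorem \ref{t-families} and Corollary \ref{c-max}). Moreover, $\delta(n,k)$ such points can be born from a single $n$-fold degeneracy (Corollary \ref{c-birth}).

\section{Preliminaries}

\subsection{General setting}
Throughout the paper $n=r+k$ with $r,k\ge1$. Every matrix $X\in\Mat_n(\C)$ can be written uniquely as
$$X=S+\sqrt{-1}\,A,\qquad S=(s_{pq})=S^T,\quad A=(a_{pq})=-A^T\ .$$
We take $s_{pq}$, $p\le q$, and $a_{pq}$, $p<q$, as complex linear coordinates on $\Mat_n(\C)$. Complex conjugation of these coordinates is the map $X\mapsto X^*$. The word \emph{real} always refers to this real structure, so the real points of $\Mat_n(\C)$ form the space $\Herm_n$ of Hermitian matrices.

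Denote by $D_r\subset\Mat_n(\C)$ the cone of matrices of rank at most $r$, and by $I_r$ the ideal of all polynomials vanishing on it. The variety $D_r$ is real and irreducible. It has codimension $k^2$ and degree (\ref{e-degree}), and its smooth points are the matrices of rank exactly $r$ \cite[Proposition 12.2, Examples 14.16 and 19.10]{Ha}.

We split our task into three parts.

\begin{problem}\label{problem}
(1) Degenerate $D_r$ over $\R$ to a reduced union of real linear spaces.

(2) Find a real subspace $L\subset\Mat_n(\C)$ of dimension $k^2+1$, containing the identity matrix, such that $\PP(L)$ meets $\PP(D_r)$ transversally and only at real points.

(3) Determine the maximal number of transversal $k$-fold eigenvalues in a family of Hermitian matrices of a given degree.
\end{problem}

\subsection{Plane partitions of trapezoidal shape}
For a positive integer $n$, introduce the \emph{shifted trapezoid}
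$$T_n=\{(p,c)\in\Z^2\ :\ 1\le p\le c,\ p+c\le2n\}\ .$$
We call its elements \emph{cells}, and regard $p$ as the row and $c$ as the column of a cell. The rows have lengths $2n-1,2n-3,\dots,1$, so $|T_n|=n^2$. A \emph{chain of length $l$} is a set of cells $(p_1,c_1),\dots,(p_l,c_l)$ such that $p_1<\dots<p_l$ and $c_1<\dots<c_l$.

Denote by ${\mathcal P}(k,r)$ the set of maps $\pi:T_k\to\{0,1,\dots,r\}$ that weakly increase along each row and each column. Proctor \cite{Pr} proved that these maps are equinumerous with the plane partitions in a $k\times k\times r$ box. Combined with MacMahon's formula for the latter, his theorem reads as follows.

\begin{lemma}[Proctor]\label{l-proctor}
We have $|{\mathcal P}(k,r)|=\delta(n,k)$.
\end{lemma}

\subsection{Degeneration by a weight}\label{sec-weight}
Assign an integer weight $v_e$ to each coordinate $y_e$ of a vector space. For a nonzero polynomial $f$, let $\Ini(f)$ be the sum of its terms of the \emph{least} weight. For a homogeneous ideal $I$, let $\Ini(I)$ be the ideal generated by all $\Ini(f)$, $0\ne f\in I$. Put
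$$g_t(y)=(t^{v_e}y_e)_e,\qquad t\in\C^*\ .$$
There is a flat family of projective schemes over $\C$ whose fibre over $t\ne0$ is the preimage under $g_t$ of the scheme defined by $I$, and whose fibre over $0$ is defined by $\Ini(I)$. The ideals $I$ and $\Ini(I)$ have the same Hilbert function \cite[Section 15.8]{Ei}. If $I$ is real, then so is the family.

\section{A real degeneration of the determinantal variety}\label{sec-degeneration}
Here we solve Problem \ref{problem}(1). The argument has three steps:
\begin{itemize}
\item We index the coordinates by the cells of $T_n$ and give them weights of three different orders of magnitude (Section \ref{sec-choice}).
\item For every chain of length $r+1$, we find an element of $I_r$ whose initial form is the product of the variables of this chain (Lemma \ref{l-chain}).
\item We show that the common zeros of these monomials lie in at most $\delta(n,k)$ subspaces of codimension $k^2$ (Lemma \ref{l-slide}), and compare degrees (Theorem \ref{t-gb}).
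\end{itemize}

\subsection{The choice of weights}\label{sec-choice}
For $(p,c)\in T_n$, set
$$y_{(p,c)}=\begin{cases}s_{pc},\quad&\text{if}\ c\le n,\\ a_{p,\,2n+1-c},\quad&\text{if}\ c>n.\end{cases}$$
The $p$-th row of the trapezoid then reads
$$s_{pp},\ s_{p,p+1},\ \dots,\ s_{pn},\ a_{pn},\ a_{p,n-1},\ \dots,\ a_{p,p+1}\ ,$$
so each coordinate occurs exactly once. Put $B=2n^3$ and $C=3n^2B$, and define
\begin{equation}v(s_{pq})=B(p+q)+(q-p)^2,\qquad v(a_{pq})=C-(q-p)^2\ .\label{e-weight}\end{equation}

\begin{remark}\label{r-scales}
A monomial of degree at most $n$ has weight $\alpha C+\beta B+\gamma$. Here $\alpha$ is the number of its factors $a_{pq}$, $\beta$ is the sum of $p+q$ over its factors $s_{pq}$, and $\gamma$ collects the terms $\pm(q-p)^2$. We have $0\le\beta\le2n^2$ and $|\gamma|<B/2$. Hence the weights of such monomials compare as the triples $(\alpha,\beta,\gamma)$ do in the lexicographic order.
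\end{remark}

\subsection{Pfaffians and chains}
Consider the skew-symmetric $2n\times2n$ matrix
$$\Omega=\begin{pmatrix}A&S\\-S&A\end{pmatrix}\ .$$
It is similar to the block-diagonal matrix with the blocks $A+\sqrt{-1}\,S=\sqrt{-1}\,X^T$ and $A-\sqrt{-1}\,S=-\sqrt{-1}\,X$. Therefore
\begin{equation}\rk\Omega=2\rk X\quad\text{for all}\ X\in\Mat_n(\C)\ .\label{e-rank}\end{equation}

Let $U,Q\subset\{1,\dots,n\}$ satisfy $|U|+|Q|=2r+2$. Denote by $\Pf(U,Q)$ the Pfaffian of the principal submatrix of $\Omega$ with the index set $U\cup\{n+q:q\in Q\}$. It is a form of degree $r+1\le n$ with integer coefficients, and by (\ref{e-rank}) it belongs to $I_r$.

\begin{lemma}\label{l-chain}
For every chain $\Gamma\subset T_n$ of length $r+1$, there are $U$ and $Q$ such that
$$\Ini(\Pf(U,Q))=\pm\prod_{e\in\Gamma}y_e\ .$$
\end{lemma}

{\bf Proof.}
Let $\Gamma=\{(p_1,c_1),\dots,(p_{r+1},c_{r+1})\}$, listed in increasing order. Let $h$, $0\le h\le r+1$, be the number of its cells with $c_l\le n$. For $l>h$, put $q_l=2n+1-c_l$. These numbers decrease, and $q_l>p_l$ because $p_l+c_l\le2n$. Define
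$$U=\{p_1<\dots<p_{r+1}<q_{r+1}<\dots<q_{h+1}\},\qquad Q=\{c_1<\dots<c_h\}\ ,$$
where the $q_l$ are absent if $h=r+1$. Then $|U|+|Q|=2r+2$, and
\begin{equation}\prod_{e\in\Gamma}y_e=\prod_{l\le h}s_{p_lc_l}\cdot\prod_{l>h}a_{p_lq_l}\ .\label{e-monomial}\end{equation}

The Pfaffian is a signed sum over the perfect matchings of the disjoint union $U\sqcup Q$. A pair joining $u\in U$ to $c\in Q$ contributes $s_{uc}=s_{cu}$. A pair inside $U$ or inside $Q$ contributes an entry of $A$. We minimize $\alpha$, $\beta$ and $\gamma$ of Remark \ref{r-scales} in turn.

{\it Step 1.} A matching has at most $|Q|=h$ pairs joining $U$ to $Q$. Hence $\alpha$ is minimal precisely when $Q$ is matched with some $h$-element subset $U'\subset U$, and the elements of $U\setminus U'$ are matched with each other.

{\it Step 2.} For such a matching, $\beta=\sum_{u\in U'}u+\sum_{c\in Q}c$. This is minimal precisely when $U'=\{p_1,\dots,p_h\}$.

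{\it Step 3.} With $U'$ fixed in this way, the matching consists of pairs $(p_l,c_{\rho(l)})$, $l\le h$, for a permutation $\rho$, and of the orbits of a fixed-point-free involution $\iota$ of $U\setminus U'$. Expanding the squares gives
$$\gamma=\mathrm{const}-2\sum_{l\le h}p_l\,c_{\rho(l)}+\sum_{u\in U\setminus U'}u\cdot\iota(u)\ .$$
By the rearrangement inequality for strictly increasing sequences, the first sum is maximal only for $\rho=\mathrm{id}$. The second sum is minimal only for the order-reversing involution, which pairs $p_l$ with $q_l$ for all $l>h$.

So exactly one matching has the least weight, and its monomial is (\ref{e-monomial}).
\proofend

The chains lying in the columns $c\le n$ are the familiar initial terms of minors of a symmetric matrix \cite{Co}, and those in the columns $c>n$ are the initial terms of Pfaffians \cite{HT}. The weights (\ref{e-weight}) are chosen so that the chains crossing from one part to the other appear as well.

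\subsection{Sets of cells without long chains}
For $\pi\in{\mathcal P}(k,r)$, move each cell of $T_k$ along its diagonal by the value of $\pi$:
$$E_\pi=\big\{\big(p+\pi(p,c),\ c+\pi(p,c)\big)\ :\ (p,c)\in T_k\big\}\ .$$
This is the operation used to define excited Young diagrams (cf. \cite{IN}). Since $\pi\le r$ and $k+r=n$, we have $E_\pi\subset T_n$. If $(p,c)$ and $(p+1,c+1)$ lie in $T_k$, then so does $(p,c+1)$, and hence $\pi(p,c)\le\pi(p+1,c+1)$. Thus distinct cells have distinct images, and $|E_\pi|=k^2$.

\begin{lemma}\label{l-slide}
If $\sigma\subset T_n$ contains no chain of length $r+1$, then $\sigma\cap E_\pi=\emptyset$ for some $\pi\in{\mathcal P}(k,r)$.
\end{lemma}

{\bf Proof.}
We define $\pi(p,c)$ by induction on $p+c$. Let $l_0$ be the largest value of $\pi$ at those of the cells $(p-1,c)$, $(p,c-1)$ that belong to $T_k$, and let $l_0=0$ if neither does. Take for $\pi(p,c)$ the least integer $l\ge l_0$ such that $(p+l,c+l)\notin\sigma$. Then $\pi$ weakly increases along rows and columns, and the moved cells avoid $\sigma$. It remains to show that $\pi\le r$.

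We prove by the same induction that $\sigma$ contains a chain of length $\pi(p,c)$ lying in the rows less than $p+\pi(p,c)$ and the columns less than $c+\pi(p,c)$. The induction hypothesis for the neighbouring cell gives a chain in $\sigma$ of length $l_0$ in the rows less than $p+l_0$ and the columns less than $c+l_0$. (If $l_0=0$, take the empty chain.) The cells $(p+l,c+l)$ with $l_0\le l<\pi(p,c)$ belong to $\sigma$, and adding them gives the required chain. Hence $\pi(p,c)\le r$.
\proofend

\subsection{The initial ideal}
Denote by ${\mathfrak p}_\pi$ the ideal generated by the variables $y_e$, $e\in E_\pi$, and by $\Pi_\pi$ its zero set. This is a real linear subspace of codimension $k^2$.

\begin{theorem}\label{t-gb}
For the weights (\ref{e-weight}),
$$\Ini(I_r)=\Big\langle\prod_{e\in\Gamma}y_e\ :\ \Gamma\subset T_n\ \text{a chain of length}\ r+1\Big\rangle=\bigcap_{\pi\in{\mathcal P}(k,r)}{\mathfrak p}_\pi\ ,$$
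and the $\delta(n,k)$ subspaces $\Pi_\pi$ are pairwise distinct. In particular, the Pfaffians of Lemma \ref{l-chain} form a Gr\"obner basis of $I_r$.
\end{theorem}

{\bf Proof.}
Let $J$ be the ideal in the middle and $K$ the intersection on the right. Lemma \ref{l-chain} gives $J\subset\Ini(I_r)$. The support of a monomial outside $J$ contains no chain of length $r+1$. By Lemma \ref{l-slide}, such a monomial lies outside some ${\mathfrak p}_\pi$. As $K$ is a monomial ideal, we obtain
$$K\subset J\subset\Ini(I_r)\ .$$

We finish with a standard comparison of degrees (cf. \cite{KM}). The scheme $Z$ defined by $\Ini(I_r)$ has codimension $k^2$ and degree $\delta(n,k)$. It is a closed subscheme of the reduced union of the spaces $\Pi_\pi$. So each top-dimensional component of $Z$ is one of these spaces and has multiplicity one, and there are exactly $\delta(n,k)$ such components. By Lemma \ref{l-proctor}, the spaces $\Pi_\pi$ are then pairwise distinct and all lie in $Z$. This means that $\Ini(I_r)\subset K$.
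\proofend

\begin{example}
For $n=3$, the variables are arranged as follows:
$$\begin{matrix}s_{11}&s_{12}&s_{13}&a_{13}&a_{12}\\ &s_{22}&s_{23}&a_{23}&\\ &&s_{33}&&\end{matrix}$$
Let $r=1$. The nine chains of length two give the monomials
$$s_{11}s_{22},\ \ s_{11}s_{23},\ \ s_{11}s_{33},\ \ s_{12}s_{23},\ \ s_{12}s_{33},\ \ s_{22}s_{33},\ \ s_{11}a_{23},\ \ s_{12}a_{23},\ \ s_{13}a_{23}\ .$$
For instance, $s_{12}a_{23}$ is the initial form of
$$\Pf(\{1,2,3\},\{2\})=s_{12}a_{23}-s_{22}a_{13}+s_{23}a_{12}\ .$$
The limit has $\delta(3,2)=6$ components. Their free coordinates lie on the six lattice paths that go by steps up and to the right from one of $s_{11},s_{22},s_{33}$ to $a_{12}$.
\end{example}

\section{Linear sections with only real points}\label{sec-real}
We now turn to Problem \ref{problem}(2).

\begin{theorem}\label{t-real}
For all $n=r+k$ with $r,k\ge1$, there exists a real subspace $L\subset\Mat_n(\C)$ of dimension $k^2+1$, containing the identity matrix, such that $\PP(L)\cap\PP(D_r)$ consists of $\delta(n,k)$ real points. These points are given by Hermitian matrices of rank exactly $r$, and the intersection is transversal at each of them. If $k\ge2$, one can also require that no two of them are collinear with the identity matrix.
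\end{theorem}

By transversality, the intersection consists of $\delta(n,k)$ real points for all real subspaces close to $L$ as well.

\subsection{The choice of the subspace}
Fix pairwise distinct real numbers $\tau_e$, $e\in T_n$. In the coordinates $y_e$, put
$$L_0=\big\{(\varphi(\tau_e))_{e\in T_n}\ :\ \varphi\in\C[\tau],\ \deg\varphi\le k^2\big\},\qquad L_t=g_t(L_0)\quad(t>0)\ .$$
Since $k^2<n^2$, these are real subspaces of dimension $k^2+1$.

\begin{lemma}\label{l-lift}
For all sufficiently small $t>0$, the intersection $\PP(L_t)\cap\PP(D_r)$ consists of $\delta(n,k)$ real points. They are smooth points of $\PP(D_r)$, and the intersection is transversal.
\end{lemma}

{\bf Proof.}
Let ${\mathcal D}\subset\PP^{n^2-1}\times\C$ be the flat family of Section \ref{sec-weight} for the ideal $I_r$. Its fibre ${\mathcal D}_t$ over $t\ne0$ is $\PP(g_t^{-1}D_r)$. By Theorem \ref{t-gb}, ${\mathcal D}_0$ is the reduced union of the spaces $\PP(\Pi_\pi)$.

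The intersection $L_0\cap\Pi_\pi$ is the line given by the real polynomial
$$\varphi_\pi(\tau)=\prod_{e\in E_\pi}(\tau-\tau_e)\ .$$
Denote the corresponding projective point by $z_\pi$. Its vanishing coordinates are exactly those indexed by $E_\pi$, so it lies on no other component of ${\mathcal D}_0$. Hence ${\mathcal D}_0\cap\PP(L_0)$ consists of $\delta(n,k)$ distinct real points $z_\pi$. At each of them ${\mathcal D}_0$ is smooth and transversal to $\PP(L_0)$.

By flatness, the projection ${\mathcal D}\to\C$ is smooth at $(z_\pi,0)$. The implicit function theorem shows that, for small $t$, a small conjugation-invariant neighbourhood of $z_\pi$ contains exactly one point of ${\mathcal D}_t\cap\PP(L_0)$. At this point ${\mathcal D}_t$ is smooth and transversal to $\PP(L_0)$. For real $t$ the point is real, by uniqueness. By compactness, for small $t$ there are no intersection points outside these neighbourhoods. Now apply the real linear map $g_t$.
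\proofend

\begin{lemma}\label{l-definite}
For all sufficiently small $t>0$, the space $L_t$ contains a positive definite Hermitian matrix.
\end{lemma}

{\bf Proof.}
The polynomial $\varphi=1$ gives the Hermitian matrix $P\in L_t$ with the entries
$$P_{pp}=t^{2Bp},\qquad P_{pq}=t^{B(p+q)+(q-p)^2}+\sqrt{-1}\;t^{C-(q-p)^2},\quad p<q\ .$$
Let $G=\operatorname{diag}(t^{-B},t^{-2B},\dots,t^{-nB})$. Since $C>2nB+n^2$, the matrix $GPG$ tends to the identity as $t\to0$.
\proofend

\subsection{Proof of Theorem \ref{t-real}}
Take $t$ small enough for Lemmas \ref{l-lift} and \ref{l-definite}. The positive definite matrices form a non-empty open subset of $L_t\cap\Herm_n$. Choose a matrix $P$ in it. If $k\ge2$, then $\dim\PP(L_t)>1$, and we choose $P$ off the finitely many lines joining two intersection points.

The map $X\mapsto P^{-1/2}XP^{-1/2}$ is a complex linear automorphism of $\Mat_n(\C)$. It preserves $D_r$ and $\Herm_n$, and takes $P$ to the identity. The image of $L_t$ is the required subspace.
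\proofend

\begin{remark}
Passing to an affine chart of $\PP(L)$, we obtain a statement on the recovery of low-rank matrices (for this setting see \cite{CEHV,WX}). There are $r(2n-r)$ real linear measurements on $\Herm_n$, and values for them, that are matched by exactly $\delta(n,n-r)$ Hermitian matrices of rank $r$, all of them nondegenerate solutions. By B\'ezout's theorem, a larger number of nondegenerate solutions is impossible.
\end{remark}

\section{The maximal number of multiple eigenvalues in a family}\label{sec-families}
In this section we solve Problem \ref{problem}(3). We assume that $2\le k<n$ and put $m=k^2-1$.

Let $H(x)$ be a smooth family of Hermitian matrices depending on $m$ real parameters. A \emph{$k$-fold degeneracy} is a pair $(x,\lambda)$ such that $\lambda$ is an eigenvalue of $H(x)$ of multiplicity $k$. We call it \emph{transversal} if the map $(x,\lambda)\mapsto H(x)-\lambda\cdot\Id$ is transversal at this point to the manifold of Hermitian matrices of rank $r$. A transversal twofold degeneracy is a \emph{Weyl point}.

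Let $M\subset\PP^N$ be a smooth real projective variety of dimension $m$, with real part $\R M$. By a \emph{family on $M$} we mean a linear map $H:\R^{N+1}\to\Herm_n$. Composing it with local liftings of $\R M$ to $\R^{N+1}$ gives families in the previous sense. A change of the lifting multiplies $H$ and $\lambda$ by a non-vanishing function, so the number of transversal $k$-fold degeneracies on $\R M$ is well defined.

\begin{theorem}\label{t-families}
(1) A family on $M$ has at most $\deg M\cdot\delta(n,k)$ transversal $k$-fold degeneracies.

(2) Suppose that some $m$ real hyperplanes have $\nu$ real transversal intersection points with $M$. Then there is a family on $M$ with at least $\nu\cdot\delta(n,k)$ transversal $k$-fold degeneracies. They lie over distinct points of $\R M$, which can be taken arbitrarily close to the given $\nu$ points.

In particular, the bound in (1) is attained whenever $\nu=\deg M$ is possible.
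\end{theorem}

We first treat affine families, then prove the theorem in Section \ref{sec-proof}, and finally specialize it to polynomial and trigonometric families.

\subsection{Splitting of an $n$-fold degeneracy}

\begin{corollary}\label{c-birth}
There exist $H_0,H_1,\dots,H_m\in\Herm_n$ with the following properties:
\begin{enumerate}
\item[(i)] $\rk(x_1H_1+\dots+x_mH_m-\lambda\cdot\Id)>r$ for all $(x,\lambda)\in\C^{m+1}\setminus\{0\}$;
\item[(ii)] for every real $\varepsilon\ne0$, the family $\varepsilon H_0+x_1H_1+\dots+x_mH_m$ has exactly $\delta(n,k)$ degeneracies of multiplicity $k$. All of them are transversal, they lie over distinct points of $\R^m$, and they tend to the origin as $\varepsilon\to0$.
\end{enumerate}
\end{corollary}

{\bf Proof.}
Let $L$ be as in Theorem \ref{t-real}. No intersection point is given by $\Id$, so there is a real hyperplane $L'\subset L$ that contains $\Id$ and none of these points. Choose a Hermitian basis $\Id,H_1,\dots,H_m$ of $L'$ and a Hermitian matrix $H_0\in L\setminus L'$. Then (i) holds.

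The matrices $H_0+\sum x_jH_j-\lambda\cdot\Id$ form an affine chart of $\PP(L)$ containing all the intersection points. Let $X$ be one of them. Since $D_r$ is a cone, $X\in T_XD_r$, and hence
$$T_XD_r+L'=T_XD_r+L=\Mat_n(\C)\ .$$
So the corresponding degeneracy is transversal. The points $x$ are distinct by the last assertion of Theorem \ref{t-real}. This proves (ii) for $\varepsilon=1$. The general case follows by the substitution $(x,\lambda)\mapsto(\varepsilon x,\varepsilon\lambda)$.
\proofend

For $k=2$, all $n^2(n^2-1)/12$ complex Weyl points born from the $n$-fold degeneracy at the origin are thus real. So the bound by the number of complex Weyl points \cite{PFVP,FPVP} is attained for this degeneracy, and Corollary \ref{c-birth} gives the same conclusion for points of any multiplicity.

\subsection{Proof of Theorem \ref{t-families}}\label{sec-proof}
{\it (1)} Extend $H$ complex linearly, and let $\widehat M\subset\C^{N+1}$ be the affine cone over $M$. The cone
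$$Z=\widehat M\times\C\times D_r\subset\C^{N+1}\times\C\times\Mat_n(\C)$$
has dimension $(m+1)+1+(n^2-k^2)=n^2+1$ and degree $\deg M\cdot\delta(n,k)$. Consider the linear subspace
$$\Lambda=\{(z,\lambda,X)\ :\ X=H(z)-\lambda\cdot\Id\}$$
of codimension $n^2$. Transversality is preserved by complexification. Hence distinct transversal degeneracies give distinct isolated points of $\PP(Z)\cap\PP(\Lambda)$. By B\'ezout's inequality \cite[Example 12.3.1]{Fu}, there are at most $\deg Z$ such points.

\smallskip

{\it (2)} Let $f_1,\dots,f_m$ be real linear forms defining the hyperplanes, and let $f_0$ be a real linear form vanishing at none of the $\nu$ points. The map $(f_1/f_0,\dots,f_m/f_0)$ takes arbitrarily small disjoint neighbourhoods of these points in $\R M$ diffeomorphically onto a neighbourhood $W$ of $0\in\R^m$. For small $\varepsilon\ne0$, all $\delta(n,k)$ points of Corollary \ref{c-birth}(ii) lie in $W$. The family
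$$H(z)=\varepsilon f_0(z)H_0+f_1(z)H_1+\dots+f_m(z)H_m$$
then has $\delta(n,k)$ transversal $k$-fold degeneracies over distinct points in each of the $\nu$ neighbourhoods.
\proofend

\subsection{Polynomial and trigonometric families}

\begin{corollary}\label{c-max}
Let $e,e_1,\dots,e_m$ be positive integers.

(1) The maximal number of transversal $k$-fold degeneracies of a polynomial map $\R^m\to\Herm_n$ of degree at most $e$ is $e^m\delta(n,k)$.

(2) The maximal number of transversal $k$-fold degeneracies of a family
$$H(\theta)=\sum_{u\in\Z^m,\ |u_i|\le e_i}H_u\exp\big(\sqrt{-1}\,\langle u,\theta\rangle\big),\qquad H_{-u}=H_u^*,\quad\theta\in(\R/2\pi\Z)^m\ ,$$
is $m!\,2^me_1\cdots e_m\,\delta(n,k)$.
\end{corollary}

{\bf Proof.}
(1) Apply Theorem \ref{t-families} to the $e$-th Veronese embedding of $\PP^m$, which has degree $e^m$. The equations $(x_j-1)(x_j-2)\cdots(x_j-e)=0$, $j=1,\dots,m$, have $e^m$ transversal real solutions, all in $\R^m$.

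(2) The torus is the real part of a product of $m$ conics. The real trigonometric polynomials of the given degrees embed this product by the linear system of multidegree $(2e_1,\dots,2e_m)$ on $(\PP^1)^m$. The image $M$ has degree $m!\,2^me_1\cdots e_m$, and the families in the statement are exactly the families on $M$.

Choose real numbers $\phi_1,\dots,\phi_m$ that are distinct modulo $\pi$, and put
$$f_j(\theta)=\prod_{i=1}^m\sin(e_i\theta_i+\phi_j),\qquad j=1,\dots,m\ .$$
For a fixed $i$, at most one of the factors $\sin(e_i\theta_i+\phi_j)$ vanishes at any point. So a common zero of $f_1,\dots,f_m$ is given by a bijection $j\mapsto i(j)$ and, for each $j$, one of the $2e_{i(j)}$ simple zeros of $\sin(e_{i(j)}\theta_{i(j)}+\phi_j)$. At such a point the Jacobian matrix has exactly one nonzero entry in each row and each column. Hence Theorem \ref{t-families} applies with $\nu=\deg M$.
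\proofend

For $k=2$ and $m=3$, the families in (2) are the Bloch Hamiltonians of $n$-band tight-binding models with hopping ranges $e_1,e_2,e_3$. The maximal number of their Weyl points is therefore $4e_1e_2e_3\,n^2(n^2-1)$.

\begin{remark}
Theorem \ref{t-families} and Corollary \ref{c-max} also hold for $k=n$, with $\delta(n,n)=1$. In that case $D_0=\{0\}$, and one takes for $H_1,\dots,H_m$ a basis of the traceless Hermitian matrices and $H_0=0$.
\end{remark}

\end{document}
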